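# Asymptotic Enumeration of Young Tableaux with Periodic Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Young tableaux with walls, due to Banderier, Marchal, and Wallner, are fillings that increase along rows and columns except possibly across certain marked edges. We determine their asymptotic number, up to a polynomial factor, for every periodic wall pattern on any fixed number of rows. With $n$ columns there are $n!^{\alpha}\mu^n e^{-\gamma n^{1/3}}n^{O(1)}$ tableaux, and we give formulas for $\alpha$, $\mu$ and $\gamma$. A stretched exponential occurs exactly when the pattern contains a certain configuration of three rows, and its exponent is always $1/3$. The Airy-type growth of tree-child networks is the smallest instance.

*2020 Mathematics subject classification*: Primary 05A16; Secondary 05A15; 06A07; 60C05.

*Keywords*: Young tableaux with walls; Tree-child networks; Stretched exponentials; Linear extensions; Limit shapes.

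## 1 Introduction

The notion of a Young tableau with walls goes back to Banderier, Marchal, and Wallner [1], and periodic walls were studied further by Banderier and Wallner [2]. Our aim is to find the growth of the number of such tableaux for all periodic patterns at once (see Theorems 1.1 and 1.2). Much of the present interest in them comes from phylogenetics. Lin, Liu, Liu, Liu, and Xin [11] used three-row tableaux with walls to prove the Pons–Batle formula for tree-child networks, and combinatorial proofs followed in [12, 17, 22]. We begin with the definitions.

Fix $m,p\ge1$, and consider the strip of cells $(\nu,j)$ with $1\le \nu\le m$ and $j\in\mathbb Z$. Rows are numbered from the bottom. A *pattern* is a set of walls, each separating two adjacent cells, that is invariant under the shift by $p$ columns. Draw an *arrow* from each cell to its right neighbor and to its upper neighbor, unless a wall lies between them. Let $T_n$ be the number of bijective fillings of columns $1,\dots,n$ by $1,\dots,mn$ that increase along the arrows.

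Various particular patterns are enumerated in [1, 2, 13, 14]. The most prominent one has three rows, with a wall between any two adjacent cells of the bottom row. For it, $T_n$ is the number $a_{n,n}$ of [11], and $n!\,a_{n-1,n-1}$ counts tree-child networks with $n$ leaves and $n-1$ reticulations. Fuchs, Yu, and Zhang [7], using the method of Elvey Price, Fang, and Wallner [5], proved that
$$a_{n,n}=\Theta\big(n!\,12^n\,e^{\alpha_1(3n)^{1/3}}n^{-2/3}\big),\tag{1.1}$$
where $\alpha_1=-2.338\ldots$ is the largest zero of the Airy function. Chang et al. [4] extended this to $d$-combining networks. Maciá and Stufler [15] and Pons Viver [16] recently found the constant and further terms in (1.1).

These proofs start from recurrences or exact formulas that are special to the family. They do not say which other patterns have a stretched exponential, or whether exponents other than $1/3$ occur.

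Call a row *solid* if no wall separates two of its cells, and *broken* otherwise. Two consecutive rows are *joined* if some arrow goes from one to the other. A *block* is a maximal run of solid rows, each joined to the next. A block is *pressed* if it has at least two rows and is joined to a broken row. Our main result is as follows, where $n^{O(1)}$ denotes a factor between $n^{-C}$ and $n^C$.

**Theorem 1.1.** *For every periodic pattern with $m$ rows, of which $k$ are solid, there are constants $\mu>0$ and $\gamma\ge0$ such that*
$$T_n=n!^{\,m-k}\,\mu^n\,e^{-\gamma n^{1/3}}\,n^{O(1)}.$$
*Moreover, $\gamma>0$ if and only if the pattern has a pressed block.*

We now describe the constants. Let $B_1,\dots,B_r$ be the blocks from bottom to top, with $k_1,\dots,k_r$ rows. They divide the broken rows into possibly empty *bands* $Q_0,\dots,Q_r$, where $Q_i$ lies between $B_i$ and $B_{i+1}$. The band $Q_i$ is *linked* if $0<i<r$ and some path of arrows leads from $B_i$ to $B_{i+1}$.

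Put the number $x$ in every cell of $B_i$ and the number $y$ in every cell of $B_{i+1}$. Let $Z_{i,n}(x,y)$ be the volume of the set of fillings of the first $n$ columns of $Q_i$ by reals in $[0,1]$ that increase along all arrows into, inside, and out of $Q_i$. Set
$$w_i(x,y)=\lim_{n\to\infty}\frac1n\log Z_{i,n}(x,y),\qquad U(x_1,\dots,x_r)=\sum_{i=0}^r w_i(x_i,x_{i+1}).$$
Nothing depends on $x_0$ and $x_{r+1}$, which we fix to be $1/2$. The domain of $U$ is
$$\Omega=\{x\in(0,1)^r:\ x_i<x_{i+1}\text{ whenever }Q_i\text{ is linked}\}.$$
The upward and downward *forces* on $B_i$ are
$$f_i^+=\frac{\partial}{\partial x_i}w_{i-1}(x_{i-1},x_i),\qquad f_i^-=-\frac{\partial}{\partial x_i}w_i(x_i,x_{i+1}).$$
For a $C^1$ path $\eta:(0,1)\to\Omega$ with all $\eta_i'>0$, put
$$L(\eta)=\sum_{i=1}^r k_i\log\eta_i'+U(\eta),\qquad S(\eta)=\int_0^1L(\eta)\,dt\in[-\infty,\infty).$$

Finally, for $a,b\ge0$ and a vector $z\in\mathbb R^h$ with mean $\bar z$, let
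$$V_{a,b}(z)=a(\bar z-\min z)+b(\max z-\bar z).$$
Let $E_h(a,b)$ be the bottom of the spectrum of $-\frac12\Delta+V_{a,b}$ on the Euclidean cone $\{z_1<\dots<z_h,\ \bar z=0\}$ with Dirichlet boundary conditions, and let $E_1=0$. The function $E_h$ is nondecreasing in each argument and homogeneous of degree $2/3$. It is positive exactly when $h\ge2$ and $a+b>0$. For $h=2$ the eigenvalue equation is Airy's equation, and
$$E_2(a,b)=|\alpha_1|\Big(\frac{a+b}2\Big)^{2/3}.$$

**Theorem 1.2.** *The limits $w_i$ exist, $U$ is concave and $C^1$ on $\Omega$, and $S$ has a unique maximizer $\xi$. Each $\xi_i$ increases from $0$ to $1$, and $L(\xi)$ is equal to a constant $\sigma$. The constants in Theorem 1.1 are*
$$\mu=m^me^{\sigma},\qquad \gamma=\sum_{i=1}^r\int_0^1E_{k_i}\big(\xi_i'f_i^+(\xi),\ \xi_i'f_i^-(\xi)\big)\,dt.$$

**Corollary 1.3.** *Suppose that there is exactly one block, and let $I=\int_0^1e^{U(x)/k}dx$. Then*
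$$\mu=m^mI^k,\qquad \gamma=I^{-1/3}\int_0^1e^{U(x)/(3k)}E_k\big(f_1^+(x),f_1^-(x)\big)\,dx.$$

*Proof.* The equation $L(\xi)=\sigma$ reads $e^{U(\xi)/k}\xi'=e^{\sigma/k}$. Integrating it gives $e^{\sigma/k}=I$. Now substitute $x=\xi(t)$ in the formula for $\gamma$. ∎

Several ingredients of the proof come from earlier work.

- Volumes of order polytopes [21] underlie the density method of [1, 2] and the transfer operators of Baryshnikov and Romik [3].
- The connection between walks pushed against a wall and Airy-type operators is due to Ferrari and Spohn [6] and Ioffe, Shlosman, and Velenik [8]. Ioffe, Velenik, and Wachtel [9] treated several ordered walks.
- Products of slowly varying operators are also central in [15]. Our way of following a ground state by means of a spectral gap is the usual adiabatic one.

The paper proceeds as follows. Section 2 contains the proof of Theorems 1.1 and 1.2, together with applications to explicit patterns. Section 3 describes a uniformly random tableau, and Section 4 lists some open problems.

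## 2 Proof of Theorems 1.1 and 1.2

The proof has four steps.

1. At a polynomial cost, we make consecutive columns of each block interlace (Lemma 2.1).
2. We integrate out the bands. What remains is essentially a weight $e^{U}$ for each column (Lemma 2.5).
3. We solve the variational problem, with estimates that hold up to the singular endpoints $t=0$ and $t=1$ (Proposition 2.6).
4. After linearizing around $\xi$, the blocks become independent families of ordered random walks in the potentials $V_{a,b}$. Two lemmas on transfer operators give matching upper and lower bounds (Lemmas 2.8 and 2.9).

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the pattern, and $A\asymp B$ means $cA\le B\le CA$. We put $D=mp$. A broken row has a wall in every period, so a path of arrows inside a band has at most $D$ cells.

### 2.1 An interlacing variant of the tableaux

Write $e(\mathcal R)$ for the number of linear extensions of a finite poset $\mathcal R$. Its order polytope, the set of order-preserving maps $\mathcal R\to[0,1]$, has volume $e(\mathcal R)/|\mathcal R|!$ by [21]. Every linear extension of an induced subposet extends to $\mathcal R$, and so
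$$e(\mathcal R\setminus v)\le e(\mathcal R)\le|\mathcal R|\,e(\mathcal R\setminus v)\qquad(v\in\mathcal R).\tag{2.1}$$

Let $\mathcal P$ be the order on the strip generated by the arrows, and let $\mathcal P_n$ be its restriction to the first $n$ columns. Then $T_n=e(\mathcal P_n)$. Define $\mathcal P_n^*$ by adding to $\mathcal P_n$ the following relations:

- $(\nu,j+1)<(\nu+1,j)$, if rows $\nu$ and $\nu+1$ lie in the same block;
- $(\nu,j)<(\nu',j)$, if $Q_i$ is linked, $\nu$ is the top row of $B_i$, and $\nu'$ is the bottom row of $B_{i+1}$.

Let $\mathcal V_n$ be the volume of the order polytope of $\mathcal P_n^*$.

**Lemma 2.1.** *We have $T_n=(mn)!\,\mathcal V_n\,n^{O(1)}$.*

*Proof.* Clearly $e(\mathcal P_n^*)\le T_n$. For the other direction, put $\varphi(\nu,j)=(\nu,j+Ds(\nu))$, where $s(\nu)$ is the number of solid rows among rows $1,\dots,\nu$.

The map $\varphi:\mathcal P_n^*\to\mathcal P$ preserves order. Indeed, an arrow is sent either to an arrow, or to an arrow followed by $D$ steps along a solid row. For an added relation, walk at most $p-1$ steps along the lower solid row, cross to the upper one, and continue to the right. Crossing a linked band advances at most $(m-2)(p-1)$ columns, so there is enough room.

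The sets $\mathcal P_n$ and $\varphi(\mathcal P_n)$ differ in $O(1)$ cells. Given a tableau $T$, restrict it to their intersection, extend it to a linear extension of $\mathcal P|_{\varphi(\mathcal P_n)}$, and pull it back by $\varphi$. This gives a linear extension $T^*$ of $\mathcal P_n^*$ with
$$T^*(v)=T(\varphi(v))+O(1)\quad\text{whenever }\varphi(v)\in\mathcal P_n.\tag{2.2}$$
The map $T\mapsto T^*$ is at most $n^C$-to-one, which proves the lemma. ∎

### 2.2 Integrating out a band

Fix a band $Q$. A *system* is a finite set $A$ of cells of $Q$, together with a closed subinterval of $[0,1]$ for each cell. A *filling* chooses an entry $z_v$ from the interval of each cell $v$, increasing along the arrows inside $A$. Order $A$ by these arrows.

The *range* of $v$ is $[v^-,v^+]$, where $v^-$ is the largest left endpoint among cells $\le v$, and $v^+$ is the smallest right endpoint among cells $\ge v$. Put $\ell_v=\max(v^+-v^-,0)$.

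**Lemma 2.2.** *The volume of the set of fillings lies between $D^{-|A|}\prod_v\ell_v$ and $\prod_v\ell_v$.*

*Proof.* Each entry lies in its range, which gives the upper bound. For the lower bound, assume that all $\ell_v>0$. Let $n_v\le D$ be the number of cells in a longest chain ending at $v$. Choose any $s_v\in((n_v-1)/D,\,n_v/D)$ and put $z_v=(1-s_v)v^-+s_vv^+$. Since $s_v$, $v^-$ and $v^+$ all preserve order, $z$ is a filling. ∎

For a system of positive volume, let $\pi_v$ be the density of $z_v$ in a uniformly random filling. We take $\pi_v$ to be the normalized volume of a slice of the polytope, so it is continuous on the closed range of $v$.

**Lemma 2.3.** *We have $\pi_v\le C/\ell_v$. There is also a constant $\theta\in(0,1)$ with the following property. If two systems of positive volume coincide in all columns within distance $d\ge D$ of $v$, then $v$ has the same range in both, and $|\pi_v-\pi_v'|\le C\theta^d/\ell_v$.*

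*Proof.* Let $A_s$ be the set of cells of $A$ at most $sD$ columns away from $v$. Conditioning on the entries outside $A_1$ gives a system of bounded size in which the range of $v$ is unchanged. By Lemma 2.2, the conditional density of $z_v$ is at most $C/\ell_v$. This proves the first claim, and the second for bounded $d$.

This conditional density depends only on entries in $A_2$. It therefore suffices to show that the two laws of the entries in $A_2$ are at total variation distance at most $C\theta^d$. We use Doeblin's argument.

Condition on the entries outside $A_{s+1}$. The density of the entries in $A_s$ is then proportional to the indicator of their own constraints, times the volume of a system on $A_{s+1}\setminus A_s$. By Lemma 2.2, that volume is within a constant factor of a product of range lengths. No path crosses a slab of $D$ columns. Hence each of these lengths depends only on the outer entries or only on the entries in $A_s$.

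It follows that the conditional density on $A_s$ is within a constant factor of a probability density that does not depend on the conditioning. So, if $(s+2)D\le d$, the total variation distance on $A_s$ is at most $1-c$ times the one on $A_{s+2}$. Iterating proves the lemma. ∎

Call a cell of $Q$ a *lower contact* if it receives an arrow from the block below, and an *upper contact* if it sends an arrow to the block above. Put
$$(\rho_1,\rho_2)=\begin{cases}(y-x,\ y-x)&\text{if $Q$ is linked,}\\ (1-x,\ y)&\text{otherwise,}\end{cases}\qquad \omega=\{(x,y)\in(0,1)^2:\rho_1>0\}.$$
At a point $u=(x,y)\in\omega$ we use the norm
$$\|(s,t)\|_u=|s|\Big(\frac1x+\frac1{\rho_1}\Big)+|t|\Big(\frac1{1-y}+\frac1{\rho_2}\Big).$$

A sequence $\mathbf u$ of points $u_j=(x_j,y_j)\in\omega$, $1\le j\le n$, is *admissible* if both coordinates are nondecreasing in $j$. It defines a system on the first $n$ columns of $Q$: a lower contact in column $j$ must be at least $x_j$, and an upper contact at most $y_j$. The volume $Z(\mathbf u)$ of this system is positive by Lemma 2.2. Moreover, $\log Z$ is concave, by Prékopa's theorem [18] that marginals of log-concave functions are log-concave. We write $Z_n(u)$ for the volume of a constant sequence, and drop the index of $w_i$.

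**Lemma 2.4.** *The limit $w$ exists on $\omega$, and it is nonpositive, concave and $C^1$. Furthermore:*

(a) *$w=\beta_0\log(y-x)+\beta_1\log(1-x)+\beta_2\log y+O(1)$, with constants $\beta_s\ge0$. Here $\beta_0>0$ if $Q$ is linked, and the first term is absent otherwise.*

(b) *$0\le-w_x\le C/\rho_1$ and $0\le w_y\le C/\rho_2$.*

(c) *If $Q$ has no lower contact, then $w_x=0$. Otherwise $w_x$ never vanishes, and $\log|w_x|$ is locally Lipschitz with $\big|d\log|w_x|\big|\le C\|du\|_u$. The same holds for $w_y$ and upper contacts.*

*Proof.* The volume $Z_n(u)$ is nonincreasing in $n$ and submultiplicative along multiples of $p$. So $w$ exists, and it is concave and nonpositive. Away from the two ends, the ranges form a periodic array of the intervals $[x,y]$, $[x,1]$, $[0,y]$ and $[0,1]$. Lemma 2.2 now gives (a).

Next, take an admissible sequence with $u_j=\dots=u_n=(x,y)$. Raising this common value $x$ by $\delta$ removes the fillings in which some lower contact in columns $j,\dots,n$ has an entry below $x+\delta$. Hence the right derivative of $\log Z$ is $-\sum_v\pi_v(x)$, summed over these contacts.

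Each such $v$ has $\ell_v\ge\rho_1$. By Lemma 2.3,
$$\pi_v(x)=\pi_v^\infty(x,y)+O(\theta^d/\rho_1),$$
where $d$ is the distance from $v$ to the nearer of columns $j$ and $n$. Here $\pi_v^\infty$ is the limit of $\pi_v(x)$ for constant data on intervals of columns increasing to $\mathbb Z$, and it is periodic in $v$. Let $f$ be $1/p$ times the sum of $\pi_v^\infty$ over the lower contacts in one period. Then $0\le f\le C/\rho_1$, and
$$\partial_x\log Z=-(n-j+1)f+O(1/\rho_1).\tag{2.3}$$
The upper contacts in these columns have $\ell_v\ge\rho_2$. So there is an analogous formula for $\partial_y\log Z$, with the opposite sign and error $O(1/\rho_2)$.

We now estimate the variation of $f$. For constant data on finitely many columns, $\pi_v(x)=Z^v/Z$, where $Z^v$ is the volume of the system obtained by fixing $z_v=x$. If another lower contact lies below $v$ in the order, then $Z^v=0$ on $\omega$. Otherwise $Z^v$ is positive and continuous on $\omega$, and we treat this case.

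For $x\ne y$, the points $x$ and $y$ cut $[0,1]$ into three intervals, of lengths $l_1,l_2,l_3$ from left to right. Let $N_s$ be the number of entries in the $s$-th interval. On either side of the diagonal, the fillings with given $N_1,N_2,N_3$ have volume proportional to $l_1^{N_1}l_2^{N_2}l_3^{N_3}$. Therefore
$$d\log\pi_v(x)=\sum_{s=1}^3\big(\mathbb E^vN_s-\mathbb EN_s\big)\frac{dl_s}{l_s},$$
where the expectations refer to the two systems.

These systems differ only next to $v$. Summing Lemma 2.3 over all cells gives $|\mathbb E^vN_s-\mathbb EN_s|\le Cl_s/\ell$, where $\ell\ge l_s$ is the least length of a range, in either system, that contains the $s$-th interval. This bounds each term by $C\|du\|_u$, except possibly the term $s=2$ when $Q$ is not linked.

In that case every range contains $0$ or $1$. Hence $\ell\ge\max\{x(1-x),\,y(1-y)\}$, and the same bound follows. By continuity, the resulting Lipschitz estimate also holds across the diagonal.

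An estimate of this multiplicative form passes to limits and to sums. So either $f\equiv0$, or $f>0$ and $|d\log f|\le C\|du\|_u$. In particular, $f$ is continuous. Integrating (2.3) with $j=1$ and letting $n\to\infty$ gives $w_x=-f$. If there is a lower contact, then $\beta_0+\beta_1>0$, so $w$ depends on $x$ and $f\not\equiv0$. The argument for $w_y$ is symmetric. ∎

**Lemma 2.5.** *For every admissible sequence,*
$$\Big|\log Z(\mathbf u)-\sum_{j=1}^nw(u_j)\Big|\le C\sum_{j=2}^n\Big(\frac{x_j-x_{j-1}}{\rho_1(u_j)}+\frac{y_j-y_{j-1}}{\rho_2(u_{j-1})}\Big)+C\log\frac{2n}{\rho_1(u_1)\rho_2(u_1)}.$$

*Proof.* We start with constant sequences. The number $Z_n(0,1)$ is the volume of an order polytope, and deleting $D$ consecutive columns disconnects the poset. By (2.1), for $p\mid n$,
$$\log Z_{2n}(0,1)=2\log Z_n(0,1)+O(\log 2n).$$
Iterating gives $\log Z_n(0,1)=nw(0,1)+O(\log2n)$, and (2.1) extends this to all $n$.

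By (2.3), the partial derivatives of $\log Z_n-nw$ are $O(1/\rho_1)$ and $O(1/\rho_2)$. Also, the functions $n^{-1}\log Z_n$ are uniformly Lipschitz near $(0,1)$, so $w$ is continuous there. Integrate along the segment from $(0,1)$ to $u_1$, on which $\rho_1$ and $\rho_2$ are affine and start at $1$. This bounds $|\log Z_n(u_1)-nw(u_1)|$ by the last term in the lemma.

Now start from the constant sequence $u_1$. For $j=2,\dots,n$ in turn, move the common value in columns $j,\dots,n$ from $u_{j-1}$ to $u_j$, raising first $y$ and then $x$. The sequence stays admissible. By (2.3), $\log Z$ changes by $(n-j+1)(w(u_j)-w(u_{j-1}))$, with an error of at most $C$ times the $j$-th summand on the right. These main terms and $nw(u_1)$ add up to $\sum_jw(u_j)$. ∎

If $r=0$, the estimate for $Z_n(0,1)$ already proves both theorems. From now on, let $r\ge1$.

### 2.3 The variational problem

Write $\hat t=t(1-t)$ and $g_i(x)=x_{i+1}-x_i$.

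**Proposition 2.6.** *The functional $S$ has a unique maximizer $\xi$. Each $\xi_i$ increases from $0$ to $1$, the function $L(\xi)$ is constant, and*
$$(k_i/\xi_i')'=f_i^+(\xi)-f_i^-(\xi).\tag{2.4}$$
*Moreover,*
$$\xi_i'\asymp\frac{\xi_i(1-\xi_i)}{\hat t},\qquad \xi_i(1-\xi_i)\ge c\,\hat t,\qquad g_i(\xi)\asymp\xi_{i+1}(1-\xi_i)\ \text{ if $Q_i$ is linked.}\tag{2.5}$$

*Proof.* **Step 1: an inequality for $\nabla U$.** We claim that, for $x\in\Omega$ and $z\in\overline\Omega$,
$$\nabla U(x)\cdot(z-x)\ge c\sum_{Q_i\text{ linked}}\frac{g_i(z)}{g_i(x)}-C.\tag{2.6}$$
Consider one band. Let $u\in\omega$, $u'\in\overline\omega$, and $u_s=u+s(u'-u)$ with $0<s\le1/2$. By concavity,
$$\nabla w(u)\cdot(u'-u)\ge\frac{w(u_s)-w(u)}s.$$
Each affine function in Lemma 2.4(a) keeps at least half of its value in passing from $u$ to $u_s$. Thus $s=1/2$ gives the lower bound $-C$.

Suppose that the band is linked, and let $R$ be the ratio of the values of $y-x$ at $u'$ and at $u$. If $R\ge2K$, take $s=K/R$. Then $w(u_s)-w(u)\ge\beta_0\log K-C\ge1$ for a large constant $K$, which gives the lower bound $R/K$. This proves (2.6).

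**Step 2: a discrete problem.** Let $x(0)=(0,\dots,0)$ and $x(N)=(1,\dots,1)$, and write $\Delta x(j)=x(j)-x(j-1)$. Maximize
$$\sum_{j=1}^N\sum_{i}k_i\log\Delta x_i(j)+\sum_{j=1}^{N-1}U(x(j))$$
over strictly increasing sequences $x(1),\dots,x(N-1)\in\Omega$. All terms are nonpositive, and the sum tends to $-\infty$ at the boundary. So there is an interior maximizer. With $q_i(j)=k_i/\Delta x_i(j)$, it satisfies
$$q(j+1)-q(j)=\nabla U(x(j)).\tag{2.7}$$

Let $s\le N$, and let $z(0),\dots,z(s)\in\overline\Omega$ be nondecreasing, with $z(0)=0$ and $z(s)=x(s)$. Multiply (2.7) by $z(j)-x(j)$, sum by parts, and apply (2.6). This gives
$$\sum_{l=1}^sq(l)\cdot\Delta z(l)+c\sum_{l=1}^{s-1}\sum_{Q_i\text{ linked}}\frac{g_i(z(l))}{g_i(x(l))}\le Cs,$$
where every term on the left is nonnegative.

First let $z$ jump from $0$ to $x(s)$ at time $j$. We obtain
$$\Delta x_i(j)\ge c\,x_i(s)/s,\quad\text{and hence}\quad x_i(j)\ge c\,j\,x_i(s)/s\qquad(1\le j\le s\le N).\tag{2.8}$$
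Next let the coordinates $i+1,\dots,r$ jump at time $1$, and the others at time $s$. If $Q_i$ is linked, we obtain
$$\sum_{l=1}^{s-1}\frac1{g_i(x(l))}\le\frac{Cs}{x_{i+1}(s)}.\tag{2.9}$$

**Step 3: pointwise bounds.** For $A,B>0$ we have $\sum_{l=0}^{M-1}(A+Bl)^{-1}\ge B^{-1}\log(1+BM/A)$. Consequently,
$$\sum_{l=0}^{M-1}\frac1{A+Bl}\le\frac CB\quad\Longrightarrow\quad A\ge cBM.\tag{2.10}$$

Fix $1>\tau_0>\dots>\tau_r>1/2$. Suppose that $f_i^+(x(j))\le C/x_i(j)$ for $1\le j\le\tau_{i-1}N$. This holds for $i=1$ by Lemma 2.4(b).

Let $1\le j\le\tau_iN$ and $s=\lfloor j\tau_{i-1}/\tau_i\rfloor$. By (2.7), $q_i(l)\le q_i(j)+C(l-j)/x_i(j)$ for $j\le l\le s$. By (2.8), $\sum_{l=j}^sk_i/q_i(l)\le x_i(s)\le Cx_i(j)$. Since $s-j+1\ge cj$, (2.10) gives $q_i(j)\ge cj/x_i(j)$. Together with (2.8), this says that
$$\Delta x_i(j)\asymp x_i(j)/j\qquad(j\le\tau_iN).$$

If $Q_i$ is linked, it follows that
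$$g_i(x(l))\le g_i(x(j))+C(j-l)\,x_{i+1}(j)/j\qquad(j/2\le l\le j).$$
Now (2.9) with $s=j+1$ and (2.10) give $g_i(x(j))\ge c\,x_{i+1}(j)$.

Whether or not $Q_i$ is linked, Lemma 2.4(b) then shows that $f_{i+1}^+(x(j))\le C/x_{i+1}(j)$ for $j\le\tau_iN$. By induction, all of these bounds hold for every $i$ when $j\le\tau_rN$.

Taking $s=N$ in (2.8) gives $x_i(j)\ge cj/N$ and $1-x_i(j)\ge c(1-j/N)$. Rotating the pattern by a half turn and replacing each entry $z$ by $1-z$ gives the corresponding bounds near $j=N$. Thus the discrete form of (2.5) holds uniformly in $N$.

**Step 4: the limit.** Interpolate $x(j)$ and $q(j)/N$ linearly at the times $j/N$. On compact subintervals of $(0,1)$, these functions are uniformly Lipschitz and stay in compact subsets of $\Omega$ and $(0,\infty)^r$. A subsequence therefore converges to a solution $\xi$ of (2.4) that satisfies (2.5). The first estimate in (2.5) forces $\xi_i(0+)=0$ and $\xi_i(1-)=1$. Differentiating $L(\xi)$ and using (2.4) gives $0$.

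Put $q_i=k_i/\xi_i'$. For any path $\eta$, concavity and (2.4) give
$$L(\eta)-L(\xi)\le\big(q\cdot(\eta-\xi)\big)',$$
with strict inequality wherever $\eta'\ne\xi'$. The integral of the right side over $[\varepsilon,1-\varepsilon]$ is at most
$$\sum_i\big(q_i(\varepsilon)\xi_i(\varepsilon)+q_i(1-\varepsilon)(1-\xi_i(1-\varepsilon))\big)=O(\varepsilon).$$
Hence $S(\eta)<S(\xi)$ unless $\eta'=\xi'$. In that case $\eta=\xi$, because $\eta$ stays in $(0,1)^r$. ∎

The *margins* of $B_i$ are $\xi_i$, $1-\xi_i$, and the gaps $g_{i-1}(\xi)$ and $g_i(\xi)$ across those adjacent bands that are linked.

**Corollary 2.7.** *Every margin of $B_i$ is at least $c\,\hat t\,\xi_i'$, and $\xi_i'f_i^\pm(\xi)\le C/\hat t$. The margins, the derivatives $\xi_i'$, and the nonzero forces $f_i^\pm(\xi)$ all have logarithmic derivative $O(1/\hat t)$.*

*Proof.* The claims on margins follow from (2.5). The claims on forces then follow from Lemma 2.4(b) and (c). Finally, (2.4) gives $(\log\xi_i')'=-\xi_i'(f_i^+-f_i^-)/k_i$. ∎

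In particular, the integrand defining $\gamma$ is $O(\hat t^{-2/3})$, so $\gamma$ is finite.

### 2.4 Two key lemmas

Fix $h\ge1$. Let $\mathbf 1=(1,\dots,1)$ and $\mathcal W=\{z\in\mathbb R^h:z_1<\dots<z_h\}$. We identify $L^2(\mathcal W)$ with the antisymmetric functions on $\mathbb R^h$. For a symmetric potential $V$, the operator $H=-\frac12\Delta+V$ on such functions is the Dirichlet operator on $\mathcal W$.

Write $z\prec z'$ if $z_1<z_1'<z_2<\dots<z_h<z_h'$. For almost all $z,z'\in\mathcal W$,
$$\det\big(1[z_s<z_t']\big)_{s,t}=1[z\prec z'].$$
Indeed, the rows of the matrix are indicators of nested final segments, and they are distinct and nonzero exactly when $z\prec z'$.

Consider convolution with $h$ independent exponential variables of rate $\lambda$. As in the Karlin–McGregor formula [10], it follows that this acts on $L^2(\mathcal W)$ by the nonnegative kernel
$$K_\lambda(z,z')=\lambda^he^{-\lambda\mathbf 1\cdot(z'-z)}\,1[z\prec z'].$$
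Let $P$ be the centered version for $\lambda=1$, with kernel $K_1(z,z'+\mathbf 1)$. Its Fourier multiplier is $\widehat P(\tau)=\prod_se^{\mathrm i\tau_s}/(1+\mathrm i\tau_s)$. Hence, for all $\tau\in\mathbb R^h$,
$$|\widehat P(\tau)|^2\le\frac1{1+|\tau|^2},\qquad\widehat P(\tau)=1+O(|\tau|),\qquad\widehat P(\tau)=1-\tfrac12|\tau|^2+O(|\tau|^3).\tag{2.11}$$
For an operator $A$, let $s_2(A)$ be the infimum of the norms of its restrictions to closed hyperplanes.

**Lemma 2.8.** *Let $0<\varepsilon\le1$ and $0\le E\le C\varepsilon^2$. Let $V\ge0$ be symmetric and Lipschitz with constant $C\varepsilon^3$. If $\langle f,Hf\rangle\ge E\|f\|^2$ for all $f$ in the form domain, then*
$$\|e^{-V}P\|\le e^{-E+O(\varepsilon^4)}.$$
*If the hypothesis holds only for $f$ orthogonal to one given function, then $s_2(e^{-V}P)$ satisfies this bound.*

*Proof.* Let $g=P\phi$ and $f=e^{-V}g$. By (2.11) and $e^{2V}\ge1+2V$,
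$$\|\phi\|^2\ge\|g\|^2+\|\nabla g\|^2\ge\|f\|^2+2\langle f,Vf\rangle+\|\nabla g\|^2.$$
Also $\|\nabla f\|\le\|\nabla g\|+C\varepsilon^3\|f\|$. The triangle inequality in $\mathbb R^2$ gives
$$\big(2\langle f,Vf\rangle+\|\nabla g\|^2\big)^{1/2}\ge\big(2\langle f,Hf\rangle\big)^{1/2}-C\varepsilon^3\|f\|\ge\big(\sqrt{2E}-C\varepsilon^3\big)\|f\|.$$
Thus $\|\phi\|^2\ge\big(1+(\sqrt{2E}-C\varepsilon^3)_+^2\big)\|f\|^2$, which proves the first claim. For the second, note that the orthogonality of $f$ to a given function is one linear condition on $\phi$. ∎

The next lemma gives the matching lower bound for slowly varying products. Its proof is postponed to Subsection 2.6. We write $\hat\jmath=\min(j,N-j)$.

**Lemma 2.9.** *Given $h$ and $C_0\ge1$, the following holds for every sufficiently large $J$ and all $N>2J$. For $J\le j\le N-J$, let $a_j,b_j\ge0$ satisfy $a_j+b_j\le C_0/\hat\jmath$ and, when $j>J$,*
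$$|a_j-a_{j-1}|\le C_0a_j/\hat\jmath,\qquad|b_j-b_{j-1}|\le C_0b_j/\hat\jmath.$$
*Let $R_j$ be the unitary operator induced by a map $z\mapsto(1+\eta_j)z+\eta_j'\mathbf 1$ with $|\eta_j|+|\eta_j'|\le C_0/\hat\jmath$. Put*
$$\chi_j(z)=e^{-C_0|z|^2/\hat\jmath^2}\,1\big[|z|\le\hat\jmath/C_0\big],\qquad M_j=\chi_j\,e^{-V_{a_j,b_j}}.$$
*Then*
$$\int_{\mathcal W}(M_{N-J}PR_{N-J})\cdots(M_{J+1}PR_{J+1})\,M_J\ \ge\ N^{-C}\exp\Big(-\sum_jE_h(a_j,b_j)\Big),$$
*where $C$ depends only on $h$, $C_0$ and $J$.*

### 2.5 Finishing the proof

Let $J$ be a large constant and $N=n+2J-1$. Renumber the columns as $J,\dots,N-J$, and put $t_j=j/N$. In this subsection the terms $O(1)$ and $O(\log n)$ may depend on $J$, but $c$, $C$ and the terms $O(1/\hat\jmath)$ do not.

Consider a block $B_i$ with $h=k_i$ rows, and omit the index $i$ where possible. Let $X_j\in\mathcal W$ be its entries in column $j$, and define
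$$Y_j=X_j-\xi_i(t_j)\mathbf 1,\qquad\lambda_j=\frac N{\xi_i'(t_j)},\qquad F_j^\pm=N\int_{t_j}^{t_{j+1}}f_i^\pm(\xi)\,dt,\qquad(a_j,b_j)=\frac{(F_j^+,F_j^-)}{\lambda_j}.$$
By (2.5) and Corollary 2.7, we have $c\le\lambda_j\le CN$, and every margin at time $t_j$ is at least $c\hat\jmath/\lambda_j$. Using also (2.4),
$$\frac{\lambda_j}{\lambda_{j-1}}=1+O(1/\hat\jmath),\qquad d_j:=\lambda_j\big(\xi_i(t_j)-\xi_i(t_{j-1})\big)=1+O(1/\hat\jmath),\qquad h(\lambda_{j+1}-\lambda_j)=F_j^+-F_j^-.\tag{2.12}$$

Moreover, $Na_j=(1+O(1/\hat\jmath))\,\xi_i'f_i^+(\xi)$ throughout $[t_j,t_{j+1}]$, and similarly for $b_j$. So $a_j$ and $b_j$ satisfy the hypotheses of Lemma 2.9. By the homogeneity and monotonicity of $E_h$,
$$\sum_{\text{blocks}}\sum_jE_h(a_j,b_j)=\gamma n^{1/3}+O(1).\tag{2.13}$$
Here each column contributes an error $O(\hat\jmath^{-5/3})$, and the two omitted ends of $(0,1)$ contribute $O(1)$.

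Let $\Phi(X)$ be the sum of $\log Z$ over all bands, with the adjacent solid rows as boundary data. Then $\mathcal V_n=\int e^{\Phi(X)}dX$. The integral runs over all $X$ with entries in $(0,1)$ such that $X_{j-1}\prec X_j$ in every block and the boundary data of every band lie in its domain $\omega$. We compare $\Phi$ with
$$\Lambda(X)=\sum_jU(\xi(t_j))+\sum_{\text{blocks}}\sum_j\big(F_j^+\min Y_j-F_j^-\max Y_j\big).$$

**Lemma 2.10.** (a) *On the domain of integration,*
$$\Phi\le\Lambda+C\sum_{\text{blocks}}\sum_{j>J}\frac{\lambda_j}{\hat\jmath}\,\mathbf 1\cdot(X_j-X_{j-1})+O(\log n).$$

(b) *Suppose that all blocks interlace, and that $|\lambda_jY_j|\le c\hat\jmath$ for all blocks and columns. Then $X$ lies in the domain of integration, and*
$$\Phi\ge\Lambda-C\sum_{\text{blocks}}\sum_j\frac{|\lambda_jY_j|^2}{\hat\jmath^2}-O(\log n).$$

*Proof.* We treat each band $Q_i$ separately. Let $u_j=(x_j,y_j)$ be its boundary data. Put $u^*(t)=(\xi_i(t),\xi_{i+1}(t))$ and $u_j^*=u^*(t_j)$, and let
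$$G_j=N\int_{t_j}^{t_{j+1}}\nabla w(u^*(t))\,dt=(-F_{i,j}^-,\,F_{i+1,j}^+).$$
For $Q_0$ and $Q_r$, one coordinate is the constant $1/2$ and the terms belonging to it are omitted. The band's share of $\Lambda$ is $\sum_j\big(w(u_j^*)+G_j\cdot(u_j-u_j^*)\big)$.

Define the linear functional
$$\operatorname{Len}(\mathbf u)=\sum_{j>J}\frac{\lambda_{i,j}(x_j-x_{j-1})+\lambda_{i+1,j}(y_j-y_{j-1})}{\hat\jmath}.$$
If $\rho_s(u_j)\ge\frac12\rho_s(u_j^*)$ for all $s$ and $j$, then the error in Lemma 2.5 is at most $C\operatorname{Len}(\mathbf u)+O(\log n)$. By (2.12), $\operatorname{Len}(\mathbf u^*)=O(\log n)$.

(a) Average the tangent plane inequality for $w$ at $u^*(t)$ over $t\in[t_j,t_{j+1}]$. By Corollary 2.7, this gives
$$w(u)\le w(u_j^*)+G_j\cdot(u-u_j^*)+C/\hat\jmath\qquad\text{for all }u\in\omega.$$
The midpoint $\mathbf u'=(\mathbf u+\mathbf u^*)/2$ satisfies the condition on $\rho_1$ and $\rho_2$, because these functions are affine and positive. By concavity,
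$$\log Z(\mathbf u)\le2\log Z(\mathbf u')-\log Z(\mathbf u^*).$$
Apply Lemma 2.5 to $\mathbf u'$ and $\mathbf u^*$, and then the averaged tangent inequality to each $u_j'$. This proves (a).

(b) Let $\zeta_j=\|u_j-u_j^*\|_{u_j^*}$. The bound on the margins gives
$$\zeta_j\le C\big(|\lambda_{i,j}Y_{i,j}|+|\lambda_{i+1,j}Y_{i+1,j}|\big)/\hat\jmath.$$
For small $c$, all entries lie in $(0,1)$ and $\zeta_j\le1/2$. Then $x$, $1-y$, $\rho_1$ and $\rho_2$ stay within a factor $2$ of their values at $u_j^*$ on the segment from $u_j^*$ to $u_j$. In particular, $u_j\in\omega$.

By Lemma 2.4(c), each partial derivative of $w$ on this segment is $1+O(\zeta_j+1/\hat\jmath)$ times the corresponding coordinate of $G_j$. With Lemma 2.4(b), we get
$$w(u_j)\ge w(u_j^*)+G_j\cdot(u_j-u_j^*)-C\zeta_j^2-C/\hat\jmath.$$
Finally, consecutive values of $\lambda_j/\hat\jmath$ differ by $O(\lambda_j/\hat\jmath^2)$. Summation by parts gives $\operatorname{Len}(\mathbf u-\mathbf u^*)=O(\log n)$, and Lemma 2.5 proves (b). ∎

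**Proof of Theorems 1.1 and 1.2.** In each block, (2.12) gives
$$F_j^+\min Y_j-F_j^-\max Y_j=-V_{F_j^+,F_j^-}(X_j)+(\lambda_{j+1}-\lambda_j)\,\mathbf 1\cdot Y_j.$$
Summing by parts over $j$, the total becomes
$$hn-\sum_jV_{F_j^+,F_j^-}(X_j)-\sum_{j>J}\lambda_j\,\mathbf 1\cdot(X_j-X_{j-1})+\Gamma+O(\log n),$$
where $\Gamma=\lambda_{N-J+1}\mathbf 1\cdot Y_{N-J}-\lambda_J\mathbf 1\cdot Y_J$. By (2.5), $\Gamma\le CJ$ whenever the entries lie in $[0,1]$. In the situation of Lemma 2.10(b), $|\Gamma|\le CJ$.

Apart from the factors $e^\Gamma$ and $n^{O(1)}$, the product of $e^\Lambda$ with the interlacing indicators therefore equals
$$\Big(\frac eN\Big)^{kn}e^{\sigma n}\prod_{\text{blocks}}\Big(\prod_{j>J}K_{\lambda_j}(X_{j-1},X_j)\prod_je^{-V_{F_j^+,F_j^-}(X_j)}\Big).\tag{2.14}$$
Here we used $L(\xi)=\sigma$ at every $t_j$.

*Upper bound.* The error term in Lemma 2.10(a) replaces $K_{\lambda_j}$ by $(1-C/\hat\jmath)^{-h}K_{\lambda_j'}$, where $\lambda_j'=\lambda_j(1-C/\hat\jmath)$. Drop the constraints between blocks, and require only the first and last columns to lie in $[0,1]^h$. The integral for each block is then at most a product of operator norms.

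After a dilation by $\lambda_j'$ and a translation, the $j$-th operator is $(1-C/\hat\jmath)^{-h}e^{-V}P$ with $V\ge V_{a_j,b_j}$. Applying the definition of $E_h$ on each hyperplane $\bar z=\text{const}$ gives $-\frac12\Delta+V_{a_j,b_j}\ge E_h(a_j,b_j)$. By Lemma 2.8 with $\varepsilon^3=1/\hat\jmath$, the norm of the $j$-th operator is at most $\exp(-E_h(a_j,b_j)+O(1/\hat\jmath))$. So each block contributes at most $n^{O(1)}\exp(-\sum_jE_h(a_j,b_j))$.

*Lower bound.* Restrict the integral to the region in Lemma 2.10(b). The resulting lower bound factors over the blocks. In the variables $z_j=\lambda_jY_j$, the potential is $V_{a_j,b_j}(z_j)$, and an exponential step of rate $\lambda_j$ reads
$$z_j=\frac{\lambda_j}{\lambda_{j-1}}z_{j-1}+(1-d_j)\mathbf 1+(\text{a centered exponential vector of rate }1).$$
This step acts on densities as $(\lambda_{j-1}/\lambda_j)^{h/2}PR_j$, with $R_j$ as in Lemma 2.9. The restriction and the quadratic error together give a factor of at least $\chi_j$, for a suitable $C_0$ independent of $J$. Now fix $J$ large enough. By Lemma 2.9, each block contributes at least $n^{O(1)}\exp(-\sum_jE_h(a_j,b_j))$.

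The two bounds, (2.13) and Stirling's formula give
$$\mathcal V_n=n!^{-k}\,e^{\sigma n-\gamma n^{1/3}}\,n^{O(1)}.$$
Since $(mn)!=m^{mn}n!^m\,n^{O(1)}$, Lemma 2.1 yields the asymptotic formula with the stated constants. By Lemma 2.4(c), $f_i^++f_i^-$ is everywhere positive if $B_i$ is joined to a broken row, and is zero otherwise. So $B_i$ contributes a positive amount to $\gamma$ exactly when it is pressed. ∎

### 2.6 Proof of Lemma 2.9

Constants in this subsection depend only on $h$ and $C_0$, unless stated otherwise. We add a weak potential that confines the mean $\bar z$ and creates a spectral gap. Let
$$V=V_{a,b}+\kappa|\bar z|,\qquad0<\kappa\le a+b=\varepsilon^3\le1.$$
A Dirichlet Schrödinger operator on a connected open set, with a continuous nonnegative potential tending to infinity, has discrete spectrum and a simple, positive ground state [19, Sections XIII.12 and XIII.14]. Let $\psi$ be the normalized ground state of $H=-\frac12\Delta+V$ on $\mathcal W$, and let $E$ be its eigenvalue.

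**Fact 1.**

(i) *$E=E_h(a,b)+O(\kappa^{2/3})=O(\varepsilon^2)$, and the rest of the spectrum lies above $E+c\kappa^{2/3}$.*

(ii) *We have*
$$\|V^2\psi\|\le C\varepsilon^4,\qquad\|\nabla(V\psi)\|+\|\nabla\Delta\psi\|\le C\varepsilon^3,\qquad\big\||z|^2\psi\big\|\le C\kappa^{-2/3},$$
*and $\|\nabla\psi\|+\|z\cdot\nabla\psi\|+\|\psi\|_\infty\le C$.*

(iii) *Multiplying each of $a,b,\kappa$ by a factor in $[1-\delta,1+\delta]$, where $\delta\le1/2$, changes $\psi$ by $O(\delta)$ in $L^2$.*

(iv) *$E_h(a'+\kappa,b')\le E_h(a',b')+C\kappa^{2/3}$ for all $a',b'\ge0$.*

*Proof.* The operator $H$ is the sum of an operator on the hyperplane $\bar z=0$, absent if $h=1$, and an operator on the line $\mathbb R\mathbf 1$. Thus $\psi$ is a product of two ground states. Dilations by $\varepsilon$ and $\kappa^{1/3}$ reduce these to the cases $a+b=1$ and $\kappa=1$, and they scale the eigenvalues by $\varepsilon^2$ and $\kappa^{2/3}$.

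The normalized potentials form a compact family and are uniformly comparable to $|z|$. Their eigenvalues depend continuously on $a$ by the min-max principle, so their spectral gaps are bounded below. For such a potential $V_0$, with ground state $\phi$ and eigenvalue $E_0$, and for bounded Lipschitz $g$, integration by parts gives
$$\int\tfrac12|\nabla(g\phi)|^2+(V_0-E_0)g^2\phi^2=\tfrac12\int|\nabla g|^2\phi^2.$$
Take $g=\min(|z|,R)^s$, let $R\to\infty$, and induct on $s$. This bounds every moment of $\phi^2$ and of $|\nabla\phi|^2$, uniformly over the family. Also, $\phi$ is uniformly bounded, because $|\phi|\le e^{E_0}e^{\Delta/2}|\phi|$.

Scaling back gives (i) and (ii). For $\nabla\Delta\psi$, use the equation $\Delta\psi=2(V-E)\psi$, which holds on all of $\mathbb R^h$.

For (iii), a dilation by $1+O(\delta)$ moves $\phi$ by $O(\delta)$, since $\|z\cdot\nabla\phi\|\le C$. Changing $a$ by $O(\delta)$ with $a+b=1$ gives an operator $H'$ whose lowest eigenvalue $E'$ satisfies $\|(H'-E')\phi\|=O(\delta)$. The spectral gap and positivity then show that its ground state is $\phi+O(\delta)$.

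For (iv), use homogeneity if $a'+b'\le\kappa$. Otherwise, use the ground state for $(a',b')$ as a test function. The extra energy is at most $C\kappa(a'+b')^{-1/3}\le C\kappa^{2/3}$. ∎

**Fact 2.** *Both $e^{-V}P\psi$ and $P^*e^{-V}\psi$ equal $e^{-E}\psi+O(\varepsilon^3)$ in $L^2$.*

*Proof.* By (2.11) and Fact 1(ii), both $P\psi$ and $P^*\psi$ equal
$$\psi+\tfrac12\Delta\psi+O(\varepsilon^3)=(1+V-E)\psi+O(\varepsilon^3).$$
Since $e^{-V}(1+V-E)=e^{-E}+O(V^2+E^2)$, the first claim follows. For the second, use $e^{-V}\psi=\psi-V\psi+O(\varepsilon^4)$ and $\|(P^*-1)V\psi\|\le C\|\nabla(V\psi)\|$. ∎

**Proof of Lemma 2.9.** Let $K\ge1$ be a constant to be chosen, let $J\ge K^2$ be large, and put $\kappa_j=K\hat\jmath^{-3/2}\le1/\hat\jmath$. Let $\psi_j$ and $E^{(j)}$ be the ground state and the eigenvalue for the potential
$$V_j=V_{a_j+\kappa_j,\,b_j}+\kappa_j|\bar z|.$$
Here $\varepsilon^3\le C/\hat\jmath$. By Fact 1(i) and (iv),
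$$E^{(j)}\le E_h(a_j,b_j)+CK^{2/3}/\hat\jmath.\tag{2.15}$$

Define $A_j=e^{E^{(j)}}\chi_je^{-V_j}PR_j$. As kernels on $\mathcal W$, we have $M_jPR_j\ge e^{-E^{(j)}}A_j\ge0$.

Since $0\le1-\chi_j\le C|z|^2/\hat\jmath^2$, Fact 1 shows that each of
$$(1-\chi_j)\psi_j,\qquad R_j^{\pm1}\psi_j-\psi_j,\qquad\psi_j-\psi_{j-1}$$
has norm $O(1/\hat\jmath)$. Fact 2 now gives
$$\|A_j\psi_{j-1}-\psi_j\|\le\delta_j,\qquad\|A_j^*\psi_j-\psi_{j-1}\|\le\delta_j,\qquad\delta_j=C_1/\hat\jmath,\tag{2.16}$$
where $C_1$ does not depend on $K$ or $J$. On the other hand, Lemma 2.8 and Fact 1(i) give
$$s_2(A_j)\le\exp\big(-(cK^{2/3}-C)/\hat\jmath\big).$$
Choose $K$, and then $J$, so large that $s_2(A_j)\le1-10\delta_j$.

Let $\Pi_j$ be the projection onto $\psi_j^\perp$, and put $A_j^\circ=\Pi_jA_j\Pi_{j-1}$. By (2.16), $A_j$ is within $2\delta_j$ in norm of the operator
$$f\mapsto\langle f,\psi_{j-1}\rangle\psi_j+A_j^\circ f.$$
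The value of $s_2$ for this operator is at least $\min(1,\|A_j^\circ\|)$. Hence $\|A_j^\circ\|\le1-8\delta_j$.

Suppose that $f=\alpha\psi_{j-1}+g$ with $g\perp\psi_{j-1}$ and $\|g\|\le\alpha$. Then
$$\langle A_jf,\psi_j\rangle\ge(1-2\delta_j)\alpha,\qquad\|\Pi_jA_jf\|\le\delta_j\alpha+(1-8\delta_j)\alpha.$$
So $A_jf$ has the same form with respect to $\psi_j$, with a coefficient of at least $(1-2\delta_j)\alpha$.

For large $J$, the function $\chi_J\psi_J$ has this form with $\alpha\ge1/2$. Therefore the nonnegative function $f=A_{N-J}\cdots A_{J+1}(\chi_J\psi_J)$ satisfies
$$\int_{\mathcal W}f\ge c\,\langle f,\psi_{N-J}\rangle\ge c\prod_j(1-2\delta_j)\ge N^{-C}.$$
Finally, $M_J\ge c\chi_J\psi_J$, because $\psi_J$ is bounded and $V_{a_J,b_J}$ is bounded on the support of $\chi_J$. The lemma now follows from (2.15). ∎

### 2.7 Applications to tree-child networks and other patterns

In this subsection there are no walls between different rows. We list the rows from bottom to top, writing $\mathsf S$ for a solid row and $\mathsf F$ for a row with a wall between any two adjacent cells.

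**Corollary 2.11.** *For the pattern $\mathsf F^u\mathsf S^k\mathsf F^v$ with $k\ge1$ and $m=u+k+v$, we have*
$$\mu=\frac{m^m}{u!\,v!}\,\mathrm B\Big(1+\frac uk,\,1+\frac vk\Big)^k,$$
*where $\mathrm B$ is the beta function. If $v=0$, then $\gamma=3(uk/m)^{2/3}E_k(1,0)$. If $k$ divides neither $u$ nor $v$, then $(T_n)$ is not P-recursive.*

*Proof.* Here $e^{U(x)}=x^u(1-x)^v/(u!\,v!)$, so the formulas follow from Corollary 1.3.

Suppose that $(T_n)$ is P-recursive. Then $\sum_nT_nz^n/n!^{u+v}$ satisfies a linear differential equation over $\mathbb Q[z]$. By Pringsheim's theorem, $1/\mu$ is a singularity of this series, so $\mu$ is algebraic.

Schneider [20] proved that $\mathrm B(x,y)$ is transcendental for rational $x,y$ such that $x$, $y$ and $x+y$ are not integers. If only $x+y$ is an integer and $x,y>0$, then $\mathrm B(x,y)$ is a nonzero algebraic multiple of $\pi$. Thus $k$ divides $u$ or $v$. ∎

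For $\mathsf{FSS}$ we get $\mu=12$ and $\gamma=3^{1/3}|\alpha_1|$, in agreement with (1.1). For $\mathsf F^{d-1}\mathsf{SS}$ we get
$$\mu=\frac{4(d+1)^{d-1}}{(d-1)!},\qquad\gamma=3|\alpha_1|\Big(\frac{d-1}{d+1}\Big)^{2/3},$$
which are the constants for $d$-combining tree-child networks in [4]. Adding a free top row to the tree-child pattern gives $\mathsf{FSSF}$, for which
$$T_n=n!^2\,(4\pi^2)^n\,e^{\alpha_1(2\pi^2n)^{1/3}}\,n^{O(1)}.$$

Some patterns with several blocks can also be solved explicitly. For $\mathsf S^h\mathsf F\mathsf S^h$ we have $U=\log(x_2-x_1)$. With a parameter $s\in(0,1)$, equation (2.4) is solved by
$$\xi_2-\xi_1=\binom{2h}hs^h(1-s)^h,\quad dt=(2h+1)(\xi_2-\xi_1)\,ds,\quad\frac h{\xi_1'}=(2h+1)(1-s),\quad\frac h{\xi_2'}=(2h+1)s.$$
Here $t$, $\xi_1$ and $\xi_2$ all run from $0$ to $1$. The boundary terms in Step 4 of Proposition 2.6 tend to zero, so this solution is the maximizer. Hence $\mu=(2h+1)h^{2h}\binom{2h}h$. In particular,
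$$T_n=n!\,6^n\,n^{O(1)}\ \text{ for }\mathsf{SFS},\qquad T_n=n!\,480^n\,e^{\frac65\alpha_1(30n)^{1/3}}\,n^{O(1)}\ \text{ for }\mathsf{SSFSS}.$$

## 3 The shape of a random tableau

The proof also explains the two constants. The path $\xi$ is the limit shape of the solid rows, and the stretched exponential comes from the rows of a pressed block being held at distance of order $n^{1/3}$.

**Theorem 3.1.** *Let $T$ be a uniformly random tableau with $n$ columns.*

(a) *If row $\nu$ belongs to $B_i$, then $\max_j|T(\nu,j)/(mn)-\xi_i(j/n)|\to0$ in probability.*

(b) *Let $B_i$ be pressed, with bottom row $\nu$ and top row $\nu'$, and let $0<\delta<1/2$. There is $c_\delta>0$ such that, with probability tending to $1$, the average of $T(\nu',j)-T(\nu,j)$ over $\delta n\le j\le(1-\delta)n$ lies between $c_\delta n^{1/3}$ and $n^{1/3}/c_\delta$.*

*Proof.* Constants here may depend on $\delta$ and on the allowed error $\varepsilon$. We first consider a uniform point of the order polytope of $\mathcal P_n^*$, with entries $X$ in the solid rows.

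By Subsection 2.5, the density of $X$ is at most $e^{O(n^{1/3})}$ times that of independent walks with uniform starting points and exponential steps of rates $\lambda_j'$. For $\delta\le t_j\le1-\delta$, these rates have order $n$. By Chernoff's bound, outside an event of probability $e^{-cn}$, all increments of a row of $B_i$ over subintervals of $[\delta,1-\delta]$ are within $\varepsilon$ of those of $\xi_i$. The rows increase and stay in $[0,1]$, while $\xi_i$ runs from $0$ to $1$. Taking $\delta$ and $\varepsilon$ small shows that the row is uniformly close to $\xi_i$, except with exponentially small probability.

For (b), let $\Sigma=\sum_jV_{F_j^+,F_j^-}(X_j)$, summed over the columns in question. Let $\gamma'>0$ be the contribution of $B_i$ and $[\delta,1-\delta]$ to $\gamma$. Inserting $e^{-s\Sigma}$ into the integral multiplies these potentials by $1+s$. The upper bound of Subsection 2.5, divided by $\mathcal V_n$, gives
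$$\mathbb E\,e^{-s\Sigma}\le n^{O(1)}\exp\Big(-\big((1+s)^{2/3}-1\big)\gamma'n^{1/3}\Big)\qquad(s=\pm1).$$
Hence $\gamma'/2\le\Sigma/n^{1/3}\le2\gamma'$, except with probability $e^{-cn^{1/3}}$. Also, $\Sigma\asymp G$, where $G=\sum_j(\max X_j-\min X_j)$ is summed over the same columns.

It remains to pass to tableaux. A uniform point of the polytope is obtained by arranging $mn$ independent uniform variables according to an independent uniform linear extension of $\mathcal P_n^*$. With probability tending to $1$, every value is within $o(1)$ of its label divided by $mn$.

Given the linear extension, $G$ is a nonnegative combination of uniform spacings. Its mean is the corresponding sum of label differences divided by $mn+1$, and its second moment is at most twice the square of its mean. So $G$ is at most twice its mean with probability at least $1/2$. By the Paley–Zygmund inequality, it is at least half its mean with probability at least $1/8$.

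Both statements therefore hold for a uniform linear extension of $\mathcal P_n^*$, except with probability $O(e^{-cn^{1/3}})$. The map $T\mapsto T^*$ multiplies such probabilities by at most $n^C$. Finally, (2.2) transfers the statements from $T^*$ to $T$, since shifting a row by $O(1)$ columns changes the sum in (b) by only $O(n)$. ∎

## 4 Concluding remarks, open problems

Theorems 1.1 and 1.2 determine $\log T_n$ up to $O(\log n)$ for every periodic pattern. A cell surrounded by walls is unconstrained and contributes only an explicit factor, so periodic shapes with missing cells are covered as well. The method does not identify the polynomial factor. For the tree-child patterns, the results of [4, 7, 15, 16] remain more precise.

We close with two questions.

**Problem 4.1.** For which patterns is $T_{pn}$ asymptotic to a constant times $(pn)!^{m-k}\mu^{pn}e^{-\gamma(pn)^{1/3}}n^{\vartheta}$, and what is $\vartheta$?

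**Problem 4.2.** Does Theorem 1.1 extend to rows of different lengths proportional to $n$? The rows of a block may then separate in the limit, so the variational problem becomes an obstacle problem.
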